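\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\ann}{ann}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal inequalities from Hodge--Riemann relations]{Optimal inequalities for intersection numbers from Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zeng recently used the Hodge--Riemann relations of degree at most two to obtain inequalities for intersection numbers of nef classes, involving the constant $25$. We prove that the best constant is $(3+\sqrt5)/2$ and that it is attained on $\PP^3\times\PP^1$. We also prove a sum-of-squares version in every degree, again with optimal constants. Both results come from a sharp bound for the Hodge norms of restriction and Gysin maps, valid in any algebra with the K\"ahler package.
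\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A=\bigoplus_{j=0}^dA^j$ be a finite-dimensional commutative graded $\R$-algebra, with an isomorphism $\deg\colon A^d\to\R$ for which the pairings $A^j\times A^{d-j}\to\R$ are perfect. Fix a nonempty open convex cone $K\subseteq A^1$. We call the elements of $K$ \textit{ample} and those of $\overline K$ \textit{nef}. The algebra satisfies \textit{mixed $(\HR^{\le k})$}, where $k\le d/2$, if for all $j\le k$ and $\ell_0,\dots,\ell_{d-2j}\in K$,
\[
(-1)^j\deg(\ell_1\cdots\ell_{d-2j}\,x^2)>0\quad\text{whenever }0\ne x\in A^j\text{ and }\ell_0\ell_1\cdots\ell_{d-2j}\,x=0.
\]
This forces $\ell_1\cdots\ell_{d-2j}\colon A^j\to A^{d-j}$ to be injective, hence bijective, so mixed hard Lefschetz holds in the same degrees. When $k=\lfloor d/2\rfloor$ we say that $A$ has the \textit{K\"ahler package}.

The relations of degree at most one give the Alexandrov--Fenchel inequalities. Zeng \cite[Theorem 1.1]{Zen26} found further inequalities that follow from the relations of degree two, and exhibited strictly Lorentzian polynomials that violate them. He points out at the end of \cite[Section 3]{Zen26} that the underlying norm estimate is not sharp, and asks for analogous estimates in higher degree. We determine the best constants in his theorem, and we prove norm estimates with the best constants in all degrees.

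Let $R=\R[X_1,\dots,X_n]$, and write $F\preceq F'$ if $F'-F$ has nonnegative coefficients. Throughout, $f\colon R\to A$ is a homomorphism of graded algebras such that every $\chi_j=f(X_j)$ is nef. The images of $P,H,A_i,B_i,V_i$ are written $p,h,\alpha_i,\beta_i,v_i$.

\begin{theorem}\label{thm:main}
Let $P\in R^2$ and $H,A_i,B_i,V_i\in R^1$, for $1\le i\le r$ with $r\geq1$, satisfy
\begin{equation}\label{eq:identity}
HP=\sum_{i=1}^rA_iB_iV_i,\qquad H,A_i,B_i\succeq0,\qquad A_iB_i\preceq H^2 .
\end{equation}
Let $A$ have degree $d\ge4$ and satisfy mixed $(\HR^{\le2})$. Let $\ell$ be a product of $d-4$ nef classes with $\deg(\alpha_i\beta_ih^2\ell)\neq0$ for all $i$. Then
\begin{equation}\label{eq:main}
\deg(p^2\ell)+C\left(\sum_{i=1}^r\sqrt{\frac{2\deg(\alpha_i\beta_ihv_i\ell)^2}{\deg(\alpha_i\beta_ih^2\ell)}-\deg(\alpha_i\beta_iv_i^2\ell)}\right)^2\ge D\,\frac{\deg(ph^2\ell)^2}{\deg(h^4\ell)}
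\end{equation}
holds with
\[
C=\frac{3+\sqrt5}{2},\qquad D=2,
\]
and this value of $C$ cannot be lowered. More precisely, for real numbers $C$ and $D\ge1$, inequality \eqref{eq:main} holds for all such data if and only if
\begin{equation}\label{eq:region}
C>2,\qquad D\le C+1,\qquad \frac{D-1}{C}+\frac1{C-2}\le2 .
\end{equation}
\end{theorem}

Zeng's theorem is the case $(C,D)=(25,2)$, under the stronger hypotheses that $A_i,B_i\preceq H$ and that $A$ has the full K\"ahler package. The conditions \eqref{eq:region} remain necessary under those hypotheses.

The next inequality holds in every degree, and the square of a sum of square roots is replaced by a plain sum. For $I=(i_1,\dots,i_k)\in[n]^k$, put $X_I=X_{i_1}\cdots X_{i_k}$ and $\chi_I=f(X_I)$.

\begin{theorem}\label{thm:higher}
Let $k\ge2$ and $H=X_1+\dots+X_n$. Let $P\in R^k$ and $V_I\in R^1$ satisfy
\[
HP=\sum_{I\in[n]^k}X_IV_I .
\]
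Let $A$ have degree $d\ge2k$ and satisfy mixed $(\HR^{\le k})$. Let $\ell$ be a product of $d-2k$ nef classes with $\deg(h^{2k}\ell)\ne0$. Put
\[
G_I=k\,\frac{\deg(\chi_Ih^{k-1}v_I\ell)^2}{\deg(\chi_Ih^k\ell)}-(k-1)\deg(\chi_Ih^{k-2}v_I^2\ell),
\]
with $G_I=0$ if the denominator vanishes. Then
\begin{equation}\label{eq:higher}
(-1)^k\deg(p^2\ell)+\binom{k+1}2\sum_IG_I\ \ge\ \left(\binom{k+1}2+(-1)^k\right)\frac{\deg(ph^k\ell)^2}{\deg(h^{2k}\ell)} .
\end{equation}
For every $k$, the constant on the right cannot be raised. The constant on the left cannot be lowered, whatever constant is put on the right.
\end{theorem}

Both theorems rest on one estimate. Suppose that $A$ has the K\"ahler package. An ample class $h$ defines a Hodge norm $\|\cdot\|$ on $A$, and also a Hodge norm $\|\cdot\|_\alpha$ on $A/\ann(\alpha)$ for each ample $\alpha$. The definitions are recalled in section \ref{sec:norms}.

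\begin{theorem}\label{thm:norm}
Let $A$ have degree $d\ge1$ and the K\"ahler package, and let $h=\alpha_1+\dots+\alpha_r$ with all $\alpha_i$ ample. For $0\le k\le d$, $x\in A^k$ and $y_1,\dots,y_r\in A^{k-1}$,
\[
\sum_{i=1}^r\|x\|_{\alpha_i}^2\le(d-k)\|x\|^2,\qquad
\Big\|\sum_{i=1}^r\alpha_iy_i\Big\|^2\le k\sum_{i=1}^r\|y_i\|_{\alpha_i}^2 .
\]
Equality holds for $x=h^k$ and, when $k\geq1$, for $y_i=h^{k-1}$.
\end{theorem}

The constants in Theorems \ref{thm:main} and \ref{thm:higher} are attained on products of projective spaces. Restricting to smooth projective varieties therefore does not improve them.

\begin{example}\label{ex:sharp}
(1) Let $A=\R[\chi,\gamma]/(\chi^4,\gamma^2)$ be the cohomology ring of $\PP^3\times\PP^1$, and let $f\colon\R[X,Y]\to A$ send $X,Y$ to $\chi,\gamma$. For $a,b\in\R$ take
\begin{align*}
H&=X+Y,\qquad P=H\big(aH+b(3Y-X)\big),\\
HP&=X^2\cdot\big((a-b)X+(3a+b)Y\big)+XY\cdot2(a+b)Y+HY\cdot(a+3b)Y .
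\end{align*}
For $a=1$ and $b=-2-\sqrt5$, equality holds in \eqref{eq:main} with $C=(3+\sqrt5)/2$ and $D=2$.

(2) Let $A=\R[\chi_1,\dots,\chi_{2k}]/(\chi_1^2,\dots,\chi_{2k}^2)$ be the cohomology ring of $(\PP^1)^{2k}$, and take
\[
P=H\prod_{s=1}^{k-1}(X_{2s-1}-X_{2s}).
\]
Then $(-1)^k\deg(p^2)<0$, and for suitable $V_I$ both sides of \eqref{eq:higher} vanish.
\end{example}

We take from \cite{Zen26} the plan of bounding $\deg(p^2)$ by a norm of $hp$, estimating that norm through the given identity, and reaching nef classes by perturbing $f$. The new ingredients are Theorem \ref{thm:norm} and Lemma \ref{lem:three}. The norm estimate in \cite{Zen26} uses only the Lorentzian signature on $A^1$, whereas ours uses the $\mathfrak{sl}_2$-action on the whole algebra. Our induction over the quotients $A/\ann(\alpha_i)$ is in the spirit of the local-to-global eigenvalue arguments of Garland \cite{Gar73}, Oppenheim \cite{Opp18}, and Shenfeld and van Handel \cite{SvH19}.

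Among related work, van Handel \cite{vH21} applied the higher Hodge--Riemann relations to mixed volumes. Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX26} proved a different family of sharp inequalities for nef classes by geometric methods. A sharp estimate of Schwarz type for the Hodge norms of a variation of Hodge structure appears in \cite[Section 4]{HLZ26}.

Section \ref{sec:norms} contains the proof of Theorem \ref{thm:norm}. The inequalities \eqref{eq:main} and \eqref{eq:higher} are deduced from it in section \ref{sec:proof}. Section \ref{sec:ex} works out Example \ref{ex:sharp} and proves the optimality statements.

\section{Estimates for Hodge norms}\label{sec:norms}

For a product $\omega$ of $m\le d$ ample classes, put $A(\omega)=A/\ann(\omega)$. This algebra has degree $d-m$. We give it the degree map $x\mapsto\deg(\omega x)$ and the image of $K$ as ample cone, and we use the same letter for a class and its image. Note that $A(\omega)(\omega')=A(\omega\omega')$. We need only the elementary, ample case of the descent lemma of \cite{CKS87,KK87}.

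\begin{lemma}\label{lem:descent}
If $A$ satisfies mixed $(\HR^{\le k})$ and $\lfloor(d-m)/2\rfloor\le k$, then $A(\omega)$ has the K\"ahler package.
\end{lemma}

\begin{proof}
The relation of degree zero gives $\omega\ne0$, and Poincar\'e duality for $A(\omega)$ follows from that for $A$. Let $2j\le d-m$ and $\ell_0,\dots,\ell_{d-m-2j}\in K$. Suppose that $x\in A^j$ represents a nonzero class of $A(\omega)$ killed by $\ell_0\cdots\ell_{d-m-2j}$. Then $x\neq0$ and $\omega\ell_0\cdots\ell_{d-m-2j}\,x=0$ in $A$. Hence $(-1)^j\deg(\omega\ell_1\cdots\ell_{d-m-2j}\,x^2)>0$.
\end{proof}

In the rest of this section $A$ has the K\"ahler package and $h\in K$ is fixed. Extend $\deg$ by zero to the lower degrees. A class $u\in A^j$ with $e=d-2j\ge0$ is \textit{primitive} if $h^{e+1}u=0$. For such $u$ we put
\[
|u|^2=(-1)^j\deg(h^eu^2),\qquad *(h^su)=(-1)^j\frac{s!}{(e-s)!}\,h^{e-s}u\quad(0\le s\le e).
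\]
By the Lefschetz decomposition, $*$ extends to a linear involution of $A$. By the Hodge--Riemann relations, $\langle x,y\rangle=\deg(x\cdot *y)$ is an inner product. Its norm is the \textit{Hodge norm}. The involution $*$ is an isometry, the grading and the Lefschetz decomposition are orthogonal, and
\begin{equation}\label{eq:hodge}
\|h^su\|^2=\frac{s!}{(e-s)!}\,|u|^2 .
\end{equation}
We write $\|\cdot\|_\omega$ for the Hodge norm of $A(\omega)$, always taken with respect to the image of $h$. If $A(\omega)$ has degree $k\ge2$, splitting $v\in A^1$ into a multiple of $h$ and a primitive class of $A(\omega)$ gives
\begin{equation}\label{eq:degone}
(k-1)!\,\|v\|_\omega^2=k\,\frac{\deg(\omega h^{k-1}v)^2}{\deg(\omega h^k)}-(k-1)\deg(\omega h^{k-2}v^2).
\end{equation}

Let $L$ be multiplication by $h$, and let $\dagger$ denote adjoints for the Hodge inner products. The operator $\Lambda=L^\dagger=*L*$ satisfies
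\begin{equation}\label{eq:sl2}
\Lambda(h^su)=s(e-s+1)h^{s-1}u,\qquad \Lambda L-L\Lambda=d-2k\ \text{ on }A^k .
\end{equation}

Now let $d\ge1$ and $h=\alpha_1+\dots+\alpha_r$ with $\alpha_i\in K$. Put $E=\bigoplus_iA(\alpha_i)$, with the operators $L,\Lambda,*$ and the two pairings defined summand by summand. The \textit{restriction} and \textit{Gysin} maps are
\[
\rho\colon A^k\to E^k,\quad x\mapsto(x,\dots,x),\qquad\qquad
\tau\colon E^{k-1}\to A^k,\quad(y_i)\mapsto\sum_i\alpha_iy_i .
\]
Both commute with $L$, and $\tau\rho=L$. They are transposes of each other for the Poincar\'e pairings, so $\tau^\dagger=*\rho*$. The next lemma comes from algebraic K\"ahler identities of the kind used for Hodge--Lefschetz modules in \cite{GN90}.

\begin{lemma}\label{lem:commutator}
On $A^k$ we have $\rho^\dagger\rho-\tau\tau^\dagger=d-2k$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:kahler}
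\tau^\dagger=\rho\Lambda-\Lambda\rho .
\end{equation}
Let $u\in A^j$ be primitive and $e=d-2j$. Write $\rho u=\sum_{a\geq0}h^au_a$ with $u_a\in E^{j-a}$ primitive, where $u_0=0$ if $e=0$. Since $E$ has degree $d-1$, a nonzero $u_a$ is not killed by $h^{e-1+2a}$. The equation $h^{e+1}\rho u=0$ therefore forces $u_a=0$ for $a\ge2$. Thus $\rho u=u_0+hu_1$.

For $0\le s\le e$, the definition of $*$ gives
\begin{align*}
*\rho*(h^su)&=(-1)^j\frac{s!}{(e-s)!}*\big(h^{e-s}u_0+h^{e-s+1}u_1\big)\\
&=s\,h^{s-1}u_0-(e-s+1)h^su_1 .
\end{align*}
On the other hand, \eqref{eq:sl2} gives
\begin{align*}
\rho\Lambda(h^su)&=s(e-s+1)\big(h^{s-1}u_0+h^su_1\big),\\
\Lambda\rho(h^su)&=s(e-s)h^{s-1}u_0+(s+1)(e-s+1)h^su_1 .
\end{align*}
Subtracting proves \eqref{eq:kahler}.

Conjugating \eqref{eq:kahler} by $*$ yields $\rho=\tau^\dagger L-L\tau^\dagger$, whose adjoint is $\rho^\dagger=\Lambda\tau-\tau\Lambda$. Hence
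\[
\rho^\dagger\rho-\tau\tau^\dagger=(\Lambda\tau-\tau\Lambda)\rho-\tau(\rho\Lambda-\Lambda\rho)=\Lambda L-L\Lambda=d-2k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $\lambda\geq0$ be the largest eigenvalue of $\tau\tau^\dagger$ on $A^k$. By Lemma \ref{lem:commutator}, the largest eigenvalue of $\rho^\dagger\rho$ on $A^k$ is $\lambda+d-2k$. So each of the two inequalities is equivalent to $\lambda\le k$.

If $k=0$, then $\tau^\dagger$ vanishes on $A^k$ and $\lambda=0$. If $k=d$, then $\rho$ vanishes on $A^k$ and $\lambda=d$. This settles $d=1$. We proceed by induction on $d$ and assume $0<k<d$.

Let $x\in A^k$ be a unit eigenvector for $\lambda$, and put $y=\tau^\dagger x\in E^{k-1}$. Then $\|y\|^2=\lambda$ and $\tau y=\lambda x$, so Lemma \ref{lem:commutator} gives
\[
\|\rho\tau y\|^2=\lambda^2(\lambda+d-2k).
\]
Represent the components of $y$ by classes $y_i\in A^{k-1}$. By Lemma \ref{lem:descent}, the induction hypothesis applies to each $A(\alpha_j)$, with the same decomposition of $h$. We use the second inequality in $A(\alpha_j)$, and then the first inequality in degree $k-1$ in $A(\alpha_i)$:
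\[
\|\rho\tau y\|^2=\sum_j\Big\|\sum_i\alpha_iy_i\Big\|_{\alpha_j}^2
\le k\sum_{i,j}\|y_i\|_{\alpha_i\alpha_j}^2
\le k(d-k)\sum_i\|y_i\|_{\alpha_i}^2=k(d-k)\lambda .
\]
Comparing the two displays gives $\lambda(\lambda-k)(\lambda+d-k)\le0$, and so $\lambda\le k$. The stated equality cases follow from \eqref{eq:hodge} with $u=1$ and from $\sum_i\deg(\alpha_ih^{d-1})=\deg(h^d)$.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $j+m\le d$. For $1\le s\le m$, let $h=\sum_i\alpha_{s,i}$ be a decomposition into ample classes, and put $\omega_I=\alpha_{1,i_1}\cdots\alpha_{m,i_m}$. Then for $x,y_I\in A^j$,
\begin{equation}\label{eq:iterate}
\sum_I\|x\|_{\omega_I}^2\le\frac{(d-j)!}{(d-j-m)!}\,\|x\|^2,\qquad
\Big\|\sum_I\omega_Iy_I\Big\|^2\le\frac{(j+m)!}{j!}\sum_I\|y_I\|_{\omega_I}^2 .
\end{equation}
In particular, if $\omega=\alpha_1\cdots\alpha_m$ with each $\alpha_s$ ample and each $h-\alpha_s$ nef, then
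\begin{equation}\label{eq:single}
\|\omega y\|^2\le\frac{(j+m)!}{j!}\,\|y\|_\omega^2\qquad(y\in A^j),
\end{equation}
with equality for $\omega=h^m$ and $y=h^j$.
\end{corollary}

\begin{proof}
For \eqref{eq:iterate}, sum first over $i_m$ and apply Theorem \ref{thm:norm} in $A(\alpha_{1,i_1}\cdots\alpha_{m-1,i_{m-1}})$. This contributes the factors $d-m+1-j$ and $j+1$ respectively, and induction on $m$ gives the rest.

For \eqref{eq:single}, use the decompositions $h=(1-\epsilon)\alpha_s+\big(h-(1-\epsilon)\alpha_s\big)$ with a single nonzero $y_I$. Since $\|y\|_{c\omega}^2=c\|y\|_\omega^2$ for $c>0$, we may let $\epsilon\to0$. The equality case follows from \eqref{eq:hodge}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We begin with a reduction common to \eqref{eq:main} and \eqref{eq:higher}, putting $k=2$ in the first case. Choose $\eta\in K$, and add $\epsilon\eta$ to each $\chi_j$ and to each factor of $\ell$. The hypotheses in $R$ are unaffected, and for $\epsilon>0$ every nonzero linear form with nonnegative coefficients has ample image.

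All terms with nonzero denominator are continuous at $\epsilon=0$. This covers every term of \eqref{eq:main}, because $\deg(h^4\ell)\ge\deg(\alpha_1\beta_1h^2\ell)>0$. In \eqref{eq:higher}, let $c$ bound the absolute values of the coefficients of $V_I$. Intersection numbers of nef classes are nonnegative, so
\[
|\deg(\chi_Ih^{k-1}v_I\ell)|\le c\deg(\chi_Ih^k\ell),\qquad
|\deg(\chi_Ih^{k-2}v_I^2\ell)|\le c^2\deg(\chi_Ih^k\ell).
\]
Thus $G_I$ tends to $0$ whenever its denominator does. It therefore suffices to treat $\epsilon>0$. In that case Lemma \ref{lem:descent} allows us to replace $A$ by $A(\ell)$. Finally, both inequalities are homogeneous in $\deg$.

From now on, $A$ has degree $2k$ and the K\"ahler package, all $\chi_j$ are ample, $\ell=1$, and $\deg(h^{2k})=1$. We write
\[
p=\sum_{j=0}^kh^{k-j}p_j\qquad\text{with }p_j\in A^j\text{ primitive},
\]
so that $p_0=\deg(ph^k)$ and $\deg(p^2)=\sum_j(-1)^j|p_j|^2$.

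\begin{proof}[Proof of inequality \eqref{eq:higher}]
By \eqref{eq:hodge}, $\|hp\|^2=\sum_j(k-j)(k-j+1)|p_j|^2$. Hence
\begin{equation}\label{eq:external}
\begin{aligned}
(-1)^k\deg(p^2)+\tfrac12\|hp\|^2
&=\sum_{s=0}^k\left(\binom{s+1}2+(-1)^s\right)|p_{k-s}|^2\\
&\ge\left(\binom{k+1}2+(-1)^k\right)p_0^2,
\end{aligned}
\end{equation}
because every coefficient in the sum is nonnegative. Now apply \eqref{eq:iterate} with $j=1$ and $m=k$ to $hp=\sum_I\chi_Iv_I$. Together with \eqref{eq:degone}, this gives
\[
\tfrac12\|hp\|^2\le\frac{(k+1)!}2\sum_I\|v_I\|_{\chi_I}^2=\binom{k+1}2\sum_IG_I.\qedhere
\]
\end{proof}

We turn to Theorem \ref{thm:main}, so $d=4$. After rescaling and renumbering the variables, $H=X_1+\dots+X_m$ for some $m\le n$. Let $\omega$ be one of the products $\alpha_i\beta_i$. Its factors are ample, and the condition $0\preceq A_iB_i\preceq H^2$ lets us write
\[
\omega=\sum_{I\in[m]^2}\theta_I\chi_I,\qquad0\le\theta_I\le1 .
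\]
For a primitive class $u\in A^1$, put
\[
t=\deg(\omega h^2)\in(0,1],\qquad w=\deg(\omega hu),\qquad\mu=\frac{w^2}t,\qquad\nu=\mu-\deg(\omega u^2).
\]
By \eqref{eq:degone}, for every $c\in\R$,
\begin{equation}\label{eq:Gomega}
\|ch+u\|_\omega^2=\frac{(ct+w)^2}t+\nu .
\end{equation}

\begin{lemma}\label{lem:three}
We have $\nu\le2|u|^2$, $\ \mu\le(1-t)|u|^2$, and $\ \mu\le\frac12|u|^2$.
\end{lemma}

\begin{proof}
Define $t_I,w_I,\mu_I,\nu_I$ in the same way with $\chi_I$ in place of $\omega$. The relation of degree one gives $\nu_I\ge0$. Since $\sum_I\chi_I=h^2$,
\[
\sum_It_I=1,\qquad\sum_Iw_I=0,\qquad\sum_I\nu_I-\sum_I\mu_I=|u|^2 .
\]
By \eqref{eq:Gomega}, the first inequality in \eqref{eq:iterate}, and \eqref{eq:hodge},
\[
\sum_I(\mu_I+\nu_I)=\sum_I\|u\|_{\chi_I}^2\le6\|u\|^2=3|u|^2 .
\]
Therefore $\sum_I\mu_I\le|u|^2$ and $\sum_I\nu_I\le2|u|^2$.

Cauchy--Schwarz gives $\mu=(\sum\theta_Iw_I)^2/\sum\theta_It_I\le\sum\theta_I\mu_I$. It follows that $\nu\le\sum\theta_I\nu_I\le2|u|^2$, which is the first bound.

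Next, $w=\sum(\theta_I-t)w_I$. Cauchy--Schwarz and $\theta_I^2\le\theta_I$ give
\[
w^2\le\Big(\sum_I(\theta_I-t)^2t_I\Big)\Big(\sum_I\mu_I\Big)\le(t-t^2)|u|^2,
\]
which is the second bound.

For the third, apply the second inequality in \eqref{eq:iterate} to the scalars $y_I=\theta_I\in A^0$. As $\|1\|_{\chi_I}^2=t_I/2$, we get
\[
\|\omega\|^2\le\sum_I\theta_I^2t_I\le t .
\]
Let $\omega=th^2+h\omega_1+\omega_2$ be the Lefschetz decomposition. Then
\[
\|\omega\|^2=t^2+|\omega_1|^2+|\omega_2|^2,\qquad
0\le\deg(\omega^2)=t^2-|\omega_1|^2+|\omega_2|^2 .
\]
Subtracting shows that $2|\omega_1|^2\le t$. Since $w=\deg(h^2\omega_1u)$, Cauchy--Schwarz on the primitive classes gives $w^2\le|\omega_1|^2|u|^2\le t|u|^2/2$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Suppose that $C$ and $D\ge1$ satisfy \eqref{eq:region}, and put $\delta=D-1$. For $a\in\R$ and primitive $u\in A^1$,
\[
\|\delta ah+u\|_\omega^2\le C\big(\delta a^2+|u|^2\big).
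\]
\end{lemma}

\begin{proof}
Put $s=\min(\frac12,1-t)$. By \eqref{eq:Gomega}, Lemma \ref{lem:three} and Cauchy--Schwarz,
\begin{align*}
\|\delta ah+u\|_\omega^2&\le\big(\delta|a|\sqrt t+\sqrt s\,|u|\big)^2+2|u|^2\\
&\le\Big(\frac{\delta t}C+\frac s{C-2}\Big)\big(C\delta a^2+(C-2)|u|^2\big)+2|u|^2 .
\end{align*}
As a function of $t$, the first factor in the last line is nondecreasing on $[0,\frac12]$ and affine on $[\frac12,1]$. Its values at $t=\frac12$ and $t=1$ are $\frac12\big(\frac\delta C+\frac1{C-2}\big)$ and $\frac\delta C$. Both are at most $1$ by \eqref{eq:region}.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:main} under the conditions \eqref{eq:region}]
By \eqref{eq:degone}, the sum of square roots in \eqref{eq:main} is $S=\sum_i\|v_i\|_{\alpha_i\beta_i}$. Put
\[
x=\delta p_0h-p_1,\qquad Z=\deg(hpx)=\delta p_0^2+|p_1|^2\ge0 .
\]
Since $*$ is an isometry of $A(\alpha_i\beta_i)$, we have $\deg(\alpha_i\beta_iv_ix)\le\|v_i\|_{\alpha_i\beta_i}\|x\|_{\alpha_i\beta_i}$. So \eqref{eq:identity} and Lemma \ref{lem:comparison} give
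\[
Z=\sum_i\deg(\alpha_i\beta_iv_ix)\le S\sqrt{CZ},
\]
that is, $Z\le CS^2$. Consequently
\[
\deg(p^2)+CS^2\ge p_0^2-|p_1|^2+|p_2|^2+Z=Dp_0^2+|p_2|^2\ge Dp_0^2 .
\]
This is \eqref{eq:main}. For $D=2$, the conditions \eqref{eq:region} say that $C>2$ and $C^2-3C+1\ge0$, or equivalently $C\ge(3+\sqrt5)/2$.
\end{proof}

\begin{remark}
(1) The square-root form of the inequality also holds in every degree. Suppose that $HP=\sum_i\Omega_iV_i$, where each $\Omega_i$ is a product of $k$ linear forms lying between $0$ and $H$. Define $G_i$ as in Theorem \ref{thm:higher}, with $f(\Omega_i)$ in place of $\chi_I$, and assume that the denominators are nonzero. Then \eqref{eq:external}, \eqref{eq:single} and the triangle inequality give \eqref{eq:higher} with $(\sum_i\sqrt{G_i})^2$ in place of $\sum_IG_I$. Equality holds for the identity $H\cdot H^k=H^k\cdot H$. When $k=2$ this is the corner $(C,D)=(3,4)$ of the region \eqref{eq:region}. When $k\ge3$ we have not determined all admissible pairs of constants for the square-root form.

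(2) The identity used in \cite[Example 1.2]{Zen26} has the shape required in Theorem \ref{thm:higher}. For the Lorentzian quartic given there, all $G_I$ vanish and $\deg(p^2)<0$. So for $k=2$, inequality \eqref{eq:higher} is not a consequence of the Alexandrov--Fenchel inequalities either.
\end{remark}

\section{Analysis of examples}\label{sec:ex}

We finish the proofs of Theorems \ref{thm:main} and \ref{thm:higher} by computing both sides of the inequalities in Example \ref{ex:sharp}. The two rings have the K\"ahler package with respect to their usual ample cones, by the mixed Hodge--Riemann relations for smooth projective varieties \cite[Theorem 1.4]{Cat08}. In both cases $\ell=1$.

\subsection{Optimality in degree two}
In Example \ref{ex:sharp}(1), both sides of the stated identity expand to
\[
(a-b)X^3+(3a+b)X^2Y+(3a+5b)XY^2+(a+3b)Y^3 .
\]
The factors $X,Y,H$ all lie between $0$ and $H$. Normalize $\deg(\chi^3\gamma)=\frac14$, so that $\deg(h^4)=1$. The three denominators are
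\[
\deg(\chi^2h^2)=\tfrac12,\qquad\deg(\chi\gamma h^2)=\deg(\gamma h^3)=\tfrac14 .
\]
The class $\xi=3\gamma-\chi$ satisfies $\deg(h^3\xi)=0$ and $\deg(h^2\xi^2)=-1$. Hence $\deg(p^2)=a^2-b^2$ and $\deg(ph^2)=a$.

The second and third square roots in \eqref{eq:main} vanish because $\gamma^2=0$. For $v=c_1\chi+c_2\gamma$ we have
\[
\frac{2\deg(\chi^2hv)^2}{\deg(\chi^2h^2)}-\deg(\chi^2v^2)=\frac{(c_1+c_2)^2}4-\frac{c_1c_2}2=\frac{c_1^2+c_2^2}4 .
\]
With $c_1=a-b$ and $c_2=3a+b$, this equals $\frac12(5a^2+2ab+b^2)$. So \eqref{eq:main} becomes
\begin{equation}\label{eq:binary}
\big(5C-2(D-1)\big)a^2+2C\,ab+(C-2)b^2\ge0 .
\end{equation}
This holds for all $a,b$ exactly when $C>2$ and $\big(5C-2(D-1)\big)(C-2)\ge C^2$. After division by $2C(C-2)$, the latter condition reads
\[
\frac{D-1}C+\frac1{C-2}\le2 .
\]
For $D=2$ and $C=(3+\sqrt5)/2$, the form \eqref{eq:binary} vanishes at $a=1$, $b=-C/(C-2)=-2-\sqrt5$.

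Finally, take $r=1$, $P=H^2$ and $A_1=B_1=V_1=H$ in the same ring. Then \eqref{eq:main} reads $1+C\ge D$. Thus all three conditions in \eqref{eq:region} are necessary, and Theorem \ref{thm:main} is proved.

\subsection{Optimality in every degree}
In Example \ref{ex:sharp}(2), normalize $\deg(\chi_1\cdots\chi_{2k})=1$ and put $u=\prod_{s=1}^{k-1}(\chi_{2s-1}-\chi_{2s})$. Since $(\chi_i-\chi_j)(\chi_i+\chi_j)=0$,
\[
p=hu=u(\chi_{2k-1}+\chi_{2k}),\qquad hp=2u\chi_{2k-1}\chi_{2k},\qquad h^2p=0 .
\]
Therefore $(-1)^k\deg(p^2)=-2^k$ and $\deg(ph^k)=0$.

Write $hp=\sum_Jc_J\prod_{j\in J}\chi_j$, where $J$ runs over the subsets of $[2k]$ of size $k+1$. Exactly $2^{k-1}$ of the coefficients are nonzero, and each of these is $\pm2$. So $\sum_Jc_J^2=2^{k+1}$. For a tuple $I$ with distinct entries, put
\[
V_I=\frac1{(k+1)!}\sum_{j\notin I}c_{I\cup\{j\}}X_j .
\]
Each $J$ arises from $(k+1)!$ pairs $(I,j)$, so these terms $X_IV_I$ add up to the squarefree part of $HP$. Since $k\ge2$, every other monomial of $HP$ is divisible by some $X_I$ in which $I$ has a repeated entry. We choose the $V_I$ for such tuples so that $HP=\sum_IX_IV_I$. These tuples have $\chi_I=0$, and hence $G_I=0$.

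If $I$ has distinct entries and $v_I=\sum_{j\notin I}a_j\chi_j$, then
\begin{gather*}
\deg(\chi_Ih^k)=k!,\qquad\deg(\chi_Ih^{k-1}v_I)=(k-1)!\sum_ja_j,\\
\deg(\chi_Ih^{k-2}v_I^2)=(k-2)!\Big(\big(\textstyle\sum_ja_j\big)^2-\sum_ja_j^2\Big).
\end{gather*}
This gives $G_I=(k-1)!\sum_ja_j^2$, and therefore
\[
\sum_IG_I=\frac{(k-1)!}{(k+1)!}\sum_Jc_J^2=2^k\Big/\binom{k+1}2 .
\]
Both sides of \eqref{eq:higher} vanish. Any smaller constant in front of $\sum_IG_I$ would make the left side negative, while the right side is zero for every choice of its constant.

Finally, take $P=H^k$ and $V_I=H$ for all $I$. Then $\deg(p^2)$, $\sum_IG_I$ and $\deg(ph^k)^2/\deg(h^{2k})$ all equal $\deg(h^{2k})>0$. So \eqref{eq:higher} is an equality, and the constant on the right cannot be raised. This completes the proof of Theorem \ref{thm:higher}.

\end{document}
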